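\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\W{\mathbb W}
\def\PP{\mathscr P}\def\D{\mathscr D}\def\V{\mathscr V}\def\Law{\mathscr L}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Ent{\mathrm{Ent}}
\def\vv{\varepsilon}\def\dd{\delta}\def\kk{\kappa}\def\ga{\gamma}
\def\la{\lambda}\def\ff{\frac}\def\ti{\tilde}

\title{\bf McKean--Vlasov SDEs with Local Distributional Interactions:
A Short Proof by Gaussian Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Ren and Wang stated well-posedness and entropy-cost estimates for
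McKean--Vlasov SDEs whose drift is Lipschitz in the law, in the norm dual to
the local Sobolev space $\ti W^{-\dd,k}$. We derive both results from one
pointwise comparison with the heat flow. The original statements need
correction. For this class of drifts, local well-posedness holds exactly when
$\dd<1$, and global well-posedness for all initial laws holds exactly when
$\dd+d/k<1$. The regularity estimates also need larger exponents in two
exceptional ranges of parameters. A counterexample accompanies each correction.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $\PP$ for the probability measures on $\R^d$, with the weak topology, and
$\Law_X$ for the law of $X$. Given a Brownian motion $W$ in $\R^d$ and a
measurable drift $b$, we study
\begin{equation}\label{E0}
\d X_t=b_t(X_t,\Law_{X_t})\,\d t+\d W_t,\qquad t\ge0.
\end{equation}
The model case is $b_t(\cdot,\mu)=h_t*\mu$, where the kernel $h_t$ is a
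distribution. Its singularity is measured as follows. Let
$J^s=(1-\Delta)^{s/2}$. For $\dd\ge0$, $k\in[1,\infty]$, a bounded Borel
function $f$ and a finite signed measure $\mu$, put
\begin{gather*}
\|f\|_{\ti L^k}=\sup_{z\in\R^d}\|1_{B(z,1)}f\|_{L^k},\qquad
\|f\|_{\ti W^{-\dd,k}}=\|J^{-\dd}f\|_{\ti L^k},\\
\|\mu\|_{\dd,k*}=\sup\{|\mu(f)|:\ f\text{ bounded Borel},\
\|f\|_{\ti W^{-\dd,k}}\le1\}.
\end{gather*}
Here $\|\cdot\|_{\ti L^\infty}$ is the supremum norm. Let
$\PP_{\dd,k*}=\{\mu\in\PP:\|\mu\|_{\dd,k*}<\infty\}$. Testing with $f=1$ shows
that $\|\cdot\|_{\dd,k*}$ is bounded below on $\PP$ by a positive constant.
We identify measures with their densities.

For kernels in Besov spaces, well-posedness was obtained from the mild
Fokker--Planck equation in \cite{CJM,HRZ}. Huang, Ren and Wang proved
entropy-cost estimates for $\dd=0$ in \cite{HRW25}. In
\cite[Theorems 2.1 and 2.3]{HRW} they stated well-posedness and such estimates
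for all $\dd\ge0$. Their argument uses an induction on Sobolev indices, maximal
functions, bi-coupling, and gradient and log-Harnack estimates imported from the
theory of singular SDEs.

These two theorems cannot be proved exactly as printed, because parts of them
are false. The main obstruction is that step (b) of the last lemma in
\cite[Section 3]{HRW} treats multiplication by a bounded measurable function as
a bounded operator on negative Sobolev spaces. We prove the first theorem for
every choice of parameters for which it is true. We prove the second, in a
somewhat stronger form, for $\dd<1$ outside two exceptional ranges. In those
ranges the printed estimate can fail, and we prove it with adjusted exponents.
Remarks \ref{R1} and \ref{R2} give the exact comparison.

The idea is to freeze the law in the drift, and to bound the resulting density,
and differences of such densities, \emph{pointwise} by a slightly faster heat
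flow. Pointwise bounds survive multiplication by the drift. One application of
Duhamel's formula turns them into bounds in $\|\cdot\|_{\dd,k*}$, and one
application of Girsanov's theorem turns them into entropy bounds. The only
result on singular SDEs that we quote is strong well-posedness for a frozen
drift. No lemma of \cite{HRW,HRW25} is used.

The tools themselves are classical. Domination by a wider Gaussian is the
parametrix method; see \cite{MPZ,PZ}. Exponential weights in time, and the use
of H\"older's inequality to bring in the Wasserstein distance, are as in
\cite{HRW,HRW25}. The entropy splitting \eqref{TRI} is due to Ren and Wang
\cite{RW}. Lemma \ref{LH} is a known type of inequality, usually proved by
Zvonkin's transform \cite{YZ}. The second half of our proof of it is a coupling
by change of measure \cite{W}, as used for irregular drifts in \cite{Shao}.

We keep the notion of solution from \cite{HRW}. For $\vv\in[0,\dd]$ and
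$p\in[k,\infty]$, set
\[
\sigma=\vv+\ff dp,\qquad \zeta=\dd+\ff dk,\qquad \eta=\zeta-\sigma\ge0.
\]

\begin{defn}
A \emph{solution up to time $T$} is a continuous adapted process which satisfies
\eqref{E0} on $[0,T]$, with $\ga:=\Law_{X_0}\in\PP_{\vv,p*}$ and
$\sup_{0<t\le T}t^{\eta/2}\|\Law_{X_t}\|_{\dd,k*}<\infty$. It is \emph{strong}
if the filtered space, $W$ and $X_0$ are prescribed, and \emph{weak} if only
$\ga$ is. A \emph{maximal solution} with life time $\tau\in(0,\infty]$ is a
solution up to every $T<\tau$ such that
$\limsup_{t\uparrow\tau}\|\Law_{X_t}\|_{\dd,k*}=\infty$ if $\tau<\infty$.
When it is unique in law, we write $\tau=\tau(\ga)$ and $P_t^*\ga=\Law_{X_t}$.
\end{defn}

The results are stated in Section 2. Section 3 treats the frozen equation,
Sections 4 and 5 prove the two theorems, and Section 6 gives the counterexamples.

\section{Main results}

\subsection{Well-posedness}

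The hypothesis on the drift is that of \cite{HRW}.
\begin{enumerate}
\item[\bf(A)] For some $\kk\ge0$ and some increasing
$K:(0,\infty)\to[1,\infty)$,
\[
|b_t(x,\mu)|\le K_tt^\kk\|\mu\|_{\dd,k*},\qquad
|b_t(x,\mu)-b_t(x,\nu)|\le K_tt^\kk\|\mu-\nu\|_{\dd,k*}
\]
whenever $t>0$, $x\in\R^d$ and $\mu,\nu\in\PP_{\dd,k*}$.
\end{enumerate}
We assume that $\eta<1+2\kk$, and put
\[
\alpha=\Big(\ff\eta2-\kk\Big)^+\in\Big[0,\ff12\Big),\qquad
\theta=\ff2{1-2\alpha}\ge2.
\]
Let $S_t=\e^{t\Delta/2}$, with kernel $g_t$. Let $B$ be a constant such that
$\|S_t\|_{\ti W^{-\dd,k}\to\ti W^{-\vv,p}}\le Bt^{-\eta/2}$ for $t\in(0,1]$;
see Lemma \ref{L0}.

\begin{thm}\label{T1}
Assume {\bf(A)}, $\eta<1+2\kk$ and $\dd<1$.
\begin{enumerate}
\item[$(1)$] For each initial value with law $\ga\in\PP_{\vv,p*}$, \eqref{E0}
has a unique maximal solution, in both the weak and the strong sense. There is
an increasing function $C_\ga$ such that
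\[
\E\Big[\sup_{s\le t}|X_s|^q\Big|\mathscr F_0\Big]\le C_\ga(q,t)(1+|X_0|^q),
\qquad q\ge1,\ t<\tau(\ga).
\]
\item[$(2)$] There are $c,\theta_1>0$, independent of $\ga$, such that
$\tau(\ga)>T(\ga):=c\|\ga\|_{\vv,p*}^{-\theta_1}$ and
\[
t^{\eta/2}\|P_t^*\ga\|_{\dd,k*}\le2B\|\ga\|_{\vv,p*},\qquad 0<t\le T(\ga).
\]
\item[$(3)$] If $\vv=0$, $p=\infty$ and $\eta<1$, then $\tau(\ga)=\infty$ for
all $\ga\in\PP$, and $C_\ga$ does not depend on $\ga$. For each $n\in\mathbb N$
there is $\la_n\ge0$ such that
\[
t^{\eta/2}\e^{-\la_nt}\|P_t^*\ga\|_{\dd,k*}\le2B,\qquad 0<t\le n,\ \ga\in\PP.
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{R1}
The existence time in \cite[Theorem 2.1]{HRW} is
$n\wedge(A_n\exp[A_n\|\ga\|_{\vv,p*}^\theta])^{-1}$, which is smaller than
$T(\ga)$ once $A_n$ is large. So Theorem \ref{T1} contains that theorem except
for two claims: the case $\dd\ge1$, and global existence when $\vv=0$,
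$p=\infty$ and $\eta\ge1$. Under {\bf(A)}, both claims are false for every such
choice of parameters (Examples \ref{X1} and \ref{X2}). We make no assertion
about the particular equations with $\dd\ge1$ considered in \cite{HRW}.
Our $B$ plays the role of $B_{\dd-\vv}$ there. It is normalized for the
generator $\Delta/2$ of $W$ and for $t\le1$, since $S_t1=1$ rules out decay for
large $t$.
\end{rem}

\subsection{Regularity estimates}

Let $\W_q$ be the $L^q$-Wasserstein distance, and let
$\Ent(\mu|\nu)=\mu(\log\ff{\d\mu}{\d\nu})$ be the relative entropy. As in
\cite{HRW}, for $\vartheta>0$ and an increasing positive function $\beta$, put
\begin{align*}
k_t(\ga)&=\|\ga\|_{\vv,p*}\vee\sup_{0<s\le t}s^{\eta/2}\|P_s^*\ga\|_{\dd,k*},\\
K^{(\vartheta)}_{t,\beta}&=\exp\Big[\beta_t
\e^{\beta_t(tk_t(\ga)^\vartheta+tk_t(\ti\ga)^\vartheta)}\Big].
\end{align*}
For $q\in[1,\infty]$, let $a_q=1-1/q$ and $\xi(q)=\zeta-a_q\sigma\ge\eta$.
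Call $q$ \emph{critical} if $\vv>0$, $q>1$, and either $\sigma=d$, or
$p=\infty$ and $a_q\sigma=d/k$. These are the endpoints at which Sobolev's
embedding fails. Call a pair $(q,\xi)$ \emph{admissible} if
\[
a_q\sigma\le\ff dk,\qquad \xi(q)\le\xi<1+2\kk,\qquad
\xi>\xi(q)\ \text{ when $q$ is critical}.
\]

\begin{thm}\label{T2}
Assume {\bf(A)}, $\eta<1+2\kk$, $\dd<1$ and $\sigma\le d$. Let $(q,\xi)$ and
$(\bar q,\bar\xi)$ be admissible, with $q<\infty$, and set
\[
\vartheta=\theta\vee\ff{2a_{\bar q}}{1+2\kk-\bar\xi}.
\]
There is an increasing function $\beta$ for which the following holds for all
$\ga,\ti\ga\in\PP_{\vv,p*}$ and $0<t<\tau(\ga)\wedge\tau(\ti\ga)$, where
$N=\|\ga\|_{\vv,p*}+\|\ti\ga\|_{\vv,p*}$.
\begin{enumerate}
\item[$(1)$] We have
\begin{equation}\label{ES1}
\|P_t^*\ga-P_t^*\ti\ga\|_{\dd,k*}\le
N^{a_q}K^{(\vartheta)}_{t,\beta}\,t^{-\ff{1+\xi}2}\,\W_q(\ga,\ti\ga).
\end{equation}
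\item[$(2)$] We have
\begin{equation}\label{ES2}
\Ent(P_t^*\ga|P_t^*\ti\ga)\le
\ff{\beta_t\W_2(\ga,\ti\ga)^2}{t\wedge k_t(\ga)^{-\theta}}
+\big(N^{a_q}K^{(\vartheta)}_{t,\beta}\big)^2t^{2\kk-\xi}\,\W_q(\ga,\ti\ga)^2.
\end{equation}
\end{enumerate}
If $\vv=0$, $p=\infty$ and $\eta<1$, then for some increasing $\beta$, all
$t>0$ and all $\ga,\ti\ga\in\PP$,
\begin{equation}\label{ES3}
\begin{split}
\|P_t^*\ga-P_t^*\ti\ga\|_{\dd,k*}&\le\beta_t\,t^{-\ff{1+\eta}2}\W_1(\ga,\ti\ga),\\
\Ent(P_t^*\ga|P_t^*\ti\ga)&\le\beta_t\,t^{-1}\W_2(\ga,\ti\ga)^2.
\end{split}
\end{equation}
\end{thm}

\begin{rem}\label{R2}
The hypotheses of \cite[Theorem 2.3]{HRW} imply $\sigma\le d$,
$a_q\sigma\le d/k$ and $\xi:=\xi(q)\vee(\zeta-1)<1+2\kk$. Its conclusions are
\eqref{ES3}, estimate \eqref{ES1} with this $\xi$ and $\vartheta=\theta$, and
\[
\Ent(P_t^*\ga|P_t^*\ti\ga)\le\beta_tN^{2a_q}\bigg(\ff{\W_2(\ga,\ti\ga)^2}{s(\ga)}
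+\ff{(K^{(\theta)}_{t,\beta})^2\W_q(\ga,\ti\ga)^2}
{[s(\ga)\wedge s(\ti\ga)]^{(\xi-2\kk)^+}}\bigg),
\]
where $s(\ga)=t\wedge k_t(\ga)^{-\theta'}$ and $\theta'>\theta$. The last bound
follows from \eqref{ES2} with $\vartheta=\theta$, because $N$ is bounded below,
$s(\ga)\le t$, and $s(\ga)\le(1\vee t)(t\wedge k_t(\ga)^{-\theta})$.

We obtain $\vartheta=\theta$ by taking $(\bar q,\bar\xi)=(\infty,\eta)$ if
$\vv=0$ or $\eta>\dd$, and $(\bar q,\bar\xi)=(1,\zeta)$ if $\zeta<1+2\kk$.
Hence, for $\dd<1$, all the printed estimates follow from Theorem \ref{T2},
with two exceptions.
\begin{enumerate}
\item[(i)] $q$ is critical and $\xi(q)\ge\zeta-1$. Here we lose an arbitrarily
small power of $t$.
\item[(ii)] $\vv>0$, $\eta\le\dd$ and $\zeta\ge1+2\kk$. Here $\vartheta$ may
exceed $\theta$. The choice $a_{\bar q}=d/(k\sigma)$ gives
$\vartheta=\theta\vee\ff{2d}{k\sigma(1+2\kk-\dd)}$, or any larger number if
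$\bar q$ is critical.
\end{enumerate}
Examples \ref{X3} and \ref{X4} show that the printed form of \eqref{ES1} can be
false in each case. We do not decide the printed estimates at every point of
these two ranges.
\end{rem}

\section{Some preparations}

In Sections 3--5 we assume {\bf(A)}, $\eta<1+2\kk$ and $\dd<1$. Times are at
most a fixed $T\ge1$. Constants $C$ may depend on $T$, $K_T$, $d$ and the
exponents. They never depend on the initial laws or on the parameters
$A,M,\la$ below, and they can be taken increasing in $T$.

For $r_1\in[0,1)$, $r_2<1$ and $\la\ge0$,
\begin{equation}\label{INT}
\int_0^t(t-s)^{-r_1}s^{-r_2}\e^{\la s}\,\d s\le
Ct^{1-r_1-r_2}(1+\la t)^{r_1-1}\e^{\la t}.
\end{equation}
Indeed, the interval $(0,t/2)$ contributes at most
$Ct^{1-r_1-r_2}\e^{\la t/2}$, and $(t/2,t)$ contributes at most
$Ct^{-r_2}(t\wedge\la^{-1})^{1-r_1}\e^{\la t}$.

\begin{lem}\label{L0}
Let $\dd_1,\dd_2\in[0,1)$, $1\le k_1\le k_2\le\infty$, $i\in\{0,1\}$ and
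$m\ge m_0:=i+\dd_1-\dd_2+d/k_1-d/k_2$. If $m>0$, then
\[
\|\nabla^iS_t\|_{\ti W^{-\dd_1,k_1}\to\ti W^{-\dd_2,k_2}}\le Ct^{-m/2}.
\]
This also holds for $i=m=m_0=0$ if $(\dd_1,k_1)=(\dd_2,k_2)$, or if $\dd_1=0$
and $1<k_1<k_2<\infty$.
\end{lem}

\begin{proof}
The norms are translation invariant, so $S_t$ contracts each of them. Summing
$g_t$ over unit cubes gives
\[
|S_tf|\le(S_t|f|^{k_1})^{1/k_1}\le C(t\wedge1)^{-d/(2k_1)}\|f\|_{\ti L^{k_1}}.
\]
By H\"older's inequality,
$\|S_t\|_{\ti L^{k_1}\to\ti L^{k_2}}\le C(t\wedge1)^{-(d/k_1-d/k_2)/2}$ for all
$t>0$. Also $|(1-\Delta)\nabla^ig_t|\le C(t\wedge1)^{-1-i/2}g_{2t}$. Therefore,
with $s=\dd_1-\dd_2$, the operator
\[
J^s\nabla^iS_t=\ff1{\Gamma(1-s/2)}\int_0^\infty
r^{-s/2}\e^{-r}(1-\Delta)\nabla^iS_{t+2r}\,\d r
\]
maps $\ti L^{k_1}$ to $\ti L^{k_2}$ with norm at most
\[
C\int_0^\infty r^{-s/2}\e^{-r}((t+r)\wedge1)^{-1-(m-s)/2}\,\d r\le Ct^{-m/2}.
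\]
The last case of the lemma is Sobolev's embedding. The kernel of $J^{-\dd_2}$
is at most $C|x|^{\dd_2-d}\e^{-|x|/2}$, and convolution with $|x|^{\dd_2-d}$
maps $L^{k_1}$ to $L^{k_2}$ \cite[Chapter V]{St}. To estimate $J^{-\dd_2}f$ on
$B(z,1)$, apply the second fact to $f1_{B(z,2)}$ and the first to the rest of $f$.
\end{proof}

We now freeze the drift. Let $\V_M$ be the set of Borel vector fields with
$|v_t(x)|\le Mt^{-\alpha}$ on the time interval considered. The symbol $L_t$
denotes any quantity of the form $C\exp(CM^\theta t)$. Products of such
quantities are again of this form, and $Mt^{1/\theta}\le L_t$.

By \cite{KR} and \cite[Theorem 1.1]{XXZZ}, the equation
\begin{equation}\label{LIN}
\d X_t=v_t(X_t)\,\d t+\d W_t
\end{equation}
has a pathwise unique strong solution, hence also a unique weak solution, if
$\sup_z\|1_{B(z,1)}v\|_{L^{r}(0,T;L^{r'})}<\infty$ for some $r,r'\in(2,\infty)$
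with $2/r+d/r'<1$. This covers $v\in\V_M$, since $\alpha<1/2$. Let
$\rho_t^{v,\ga}$ be the law of $X_t$ when $\Law_{X_0}=\ga$. It\^o's formula for
$S_{t-s}f(X_s)$, $f\in C_c^\infty$, gives
\begin{equation}\label{MILD}
\rho_t^{v,\ga}=S_t\ga+\D_t(v\rho^{v,\ga}),\qquad
\D_tF:=-\int_0^t{\rm div}\,S_{t-s}F_s\,\d s.
\end{equation}
In particular, $\rho_t^{v,\ga}$ has a density for $t>0$. Inequalities between
densities are meant almost everywhere in space.

The dominating flow is $Q_t=S_{5t/4}$, with kernel $G_t=g_{5t/4}$. By scaling to
$t=1$,
\begin{equation}\label{GAU}
g_t(z+h)+\sqrt t\,|\nabla g_t(z+h)|\le CG_t(z),\qquad |h|\le\sqrt t.
\end{equation}
For a finite positive measure $\nu$, put
$\Lambda_t(\nu)=\|S_{t/2}\nu\|_{0,k*}$.

\begin{lem}\label{L1}
Let $\nu$ be a finite positive measure.
\begin{enumerate}
\item[$(1)$] If $|F_s|\le\psi(s)Q_s\nu$ for $s\in(0,t]$, then
\begin{align*}
|\D_tF|&\le CQ_t\nu\int_0^t(t-s)^{-\ff12}\psi(s)\,\d s,\\
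\|\D_tF\|_{\dd,k*}&\le C\Lambda_t(\nu)\int_0^t(t-s)^{-\ff{1+\dd}2}\psi(s)\,\d s.
\end{align*}
\item[$(2)$] Let $v\in\V_M$, and let $(w_s)_{s\le t}$ be bounded in $L^1$. If
$w_s=w_s^0+\D_s(vw)$ and $|w_s^0|\le s^{-1/2}Q_s\nu$ for $s\in(0,t]$, then
$|w_t|\le L_tt^{-1/2}Q_t\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first bound follows from \eqref{GAU} and $Q_{t-s}Q_s=Q_t$. For the
second, let $\|f\|_{\ti W^{-\dd,k}}\le1$ and $r=(t-s)/2$. We have
$|\nabla S_{t-s}f|\le S_r|\nabla S_rf|$ and $Q_sS_r=S_{t/2}S_{3s/4}$. By Lemma
\ref{L0},
\[
\int|F_s|\,|\nabla S_{t-s}f|
\le\psi(s)(S_{t/2}\nu)\big(S_{3s/4}|\nabla S_rf|\big)
\le C\psi(s)\Lambda_t(\nu)r^{-\ff{1+\dd}2}.
\]
Now integrate in $s$.

(2) By \eqref{GAU}, $|w|\le|w^0|+\mathscr K|w|$, where
\[
(\mathscr Ku)_s=C_0M\int_0^s(s-r)^{-\ff12}r^{-\alpha}Q_{s-r}u_r\,\d r.
\]
Let $\phi_s=s^{-1/2}\e^{\la s}$. Since $\ff12-\alpha=\ff1\theta\le\ff12$,
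\eqref{INT} gives
\[
C_0M\int_0^s(s-r)^{-\ff12}r^{-\alpha}\phi_r\,\d r
\le C_1Ms^{\ff1\theta}(1+\la s)^{-\ff12}\phi_s
\le C_1M\la^{-\ff1\theta}\phi_s.
\]
Take $\la=(2C_1M)^\theta$. Then $\mathscr K(\phi\,Q\nu)\le\ff12\phi\,Q\nu$.
Since $Q$ preserves mass, we also get
$\|(\mathscr K^n|w|)_t\|_{L^1}=O(2^{-n})$. Iterating,
$|w_t|\le\sum_{n\ge0}(\mathscr K^n|w^0|)_t\le2\phi_tQ_t\nu$.
\end{proof}

Both theorems rest on the following consequence.

\begin{prp}\label{P}
Let $v,\ti v\in\V_M$ and $\ga,\ti\ga\in\PP$.
\begin{enumerate}
\item[$(1)$] Suppose that $|v_s-\ti v_s|\le A\e^{\la s}s^{-\ell}$ on $(0,t]$,
where $\ell<1$ and $\la\ge0$. Then $w=\rho^{v,\ga}-\rho^{\ti v,\ga}$ satisfies
\begin{align}
|w_t|&\le L_tA\e^{\la t}t^{\ff12-\ell}Q_t\ga,\label{D1}\\
\|w_t\|_{\dd,k*}&\le L_tA\e^{\la t}t^{-\ell}
\Big(\ff t{1+\la t}\Big)^{\ff{1-\dd}2}\Lambda_t(\ga).\label{D2}
\end{align}
\item[$(2)$] Let $\pi$ be a coupling of $\ga$ and $\ti\ga$ for which the measure
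$\nu=\int|x-y|(\dd_x+\dd_y)\,\pi(\d x,\d y)$ is finite. Then
$w=\rho^{v,\ga}-\rho^{v,\ti\ga}$ satisfies
\begin{equation}\label{D3}
|w_t|\le L_tt^{-\ff12}Q_t\nu,\qquad
\|w_t\|_{\dd,k*}\le L_tt^{-\ff{1+\dd}2}\Lambda_t(\nu).
\end{equation}
\end{enumerate}
\end{prp}

\begin{proof}
(1) Write $\ti\rho=\rho^{\ti v,\ga}$. Lemma \ref{L1}(2) with
$\nu=C\sqrt t\,\ga$ gives $\ti\rho_t\le L_tQ_t\ga$. By \eqref{MILD},
$w=w^0+\D(vw)$ with $w^0=\D((v-\ti v)\ti\rho)$. By Lemma \ref{L1}(1),
\[
|w_s^0|\le L_tA\e^{\la t}s^{\ff12-\ell}Q_s\ga
\le\big(L_tA\e^{\la t}t^{1-\ell}\big)s^{-\ff12}Q_s\ga,\qquad s\le t.
\]
So Lemma \ref{L1}(2) gives \eqref{D1}. Using \eqref{D1} at each time $s\le t$,
and $Ms^{1/2-\alpha}\le L_t$, we find that $F=(v-\ti v)\ti\rho+vw$ satisfies
$|F_s|\le L_tA\e^{\la s}s^{-\ell}Q_s\ga$. Since $w=\D F$, \eqref{D2} follows
from Lemma \ref{L1}(1) and \eqref{INT}.

(2) For all $s>0$,
\[
|g_s(z-x)-g_s(z-y)|\le Cs^{-\ff12}|x-y|\big(G_s(z-x)+G_s(z-y)\big).
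\]
This follows from \eqref{GAU}, by the mean value theorem if $|x-y|\le\sqrt s$
and by the triangle inequality otherwise. Thus $w_s^0=S_s(\ga-\ti\ga)$ satisfies
$|w_s^0|\le Cs^{-1/2}Q_s\nu$, and Lemma \ref{L1}(2) gives the first bound. For
$\|f\|_{\ti W^{-\dd,k}}\le1$, Lemma \ref{L0} gives
\[
|w_t^0(f)|=|w_{t/2}^0(S_{t/2}f)|
\le Ct^{-\ff12}(S_{t/2}\nu)\big(S_{t/8}|S_{t/2}f|\big)
\le Ct^{-\ff{1+\dd}2}\Lambda_t(\nu).
\]
Finally, Lemma \ref{L1}(1) with $\psi(s)=L_tMs^{-\alpha-1/2}$ bounds
$\|\D_t(vw)\|_{\dd,k*}$ by $L_tMt^{1/\theta}t^{-(1+\dd)/2}\Lambda_t(\nu)$.
\end{proof}

\section{Proof of the existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $N=\|\ga\|_{\vv,p*}$ and $\ell=\eta/2-\kk\le\alpha$. Let
$\bar\eta=\eta\vee\ff{1+\dd}2$ and $\omega=(1+2\kk-\bar\eta)/2>0$. Lemma
\ref{L0}, applied from $\ti L^k$ to $\ti W^{-\vv,p}$, gives
$\Lambda_t(\ga)\le CNt^{-(\bar\eta-\dd)/2}$. So if $v,\ti v\in\V_M$ and
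$|v_s-\ti v_s|\le A\e^{\la s}s^{-\ell}$, then \eqref{D2} reads
\begin{equation}\label{CON}
t^{\ff\eta2}\e^{-\la t}\|\rho_t^{v,\ga}-\rho_t^{\ti v,\ga}\|_{\dd,k*}
\le L_tNt^\omega(1+\la t)^{-\ff{1-\dd}2}A.
\end{equation}

(a) \emph{Local existence.} Let $M=2BK_1N$ and $t_0=cN^{-\theta_1}$, where
$\theta_1=\theta\vee\omega^{-1}$. Since $N$ is bounded below, we can fix $c$,
independently of $\ga$, so that $t_0\le1\wedge M^{-\theta}$ and
$L_{t_0}Nt_0^\omega\le1/(2K_1)$. Consider the Borel vector fields on $(0,t_0]$
with $\|v\|:=\sup_{t,x}t^\ell|v_t(x)|\le M$. They form a complete metric space
contained in $\V_M$. By \eqref{CON} with $\la=0$ and $\ti v=0$,
\begin{equation}\label{BALL}
t^{\ff\eta2}\|\rho_t^{v,\ga}\|_{\dd,k*}\le BN+\ff M{2K_1}=2BN.
\end{equation}
Define $(\Psi v)_t(x)=b_t(x,\rho_t^{v,\ga})$. This is a Borel function, because
$\rho^{v,\ga}$ is weakly continuous in time. By {\bf(A)}, \eqref{BALL} and
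\eqref{CON},
\[
\|\Psi v\|\le M,\qquad \|\Psi v-\Psi\ti v\|\le\tfrac12\|v-\ti v\|.
\]
Let $v$ be the fixed point of $\Psi$. The strong solution of \eqref{LIN} then
solves \eqref{E0} up to $t_0$, and its law satisfies \eqref{BALL}.

(b) \emph{Uniqueness.} Let $\mu,\ti\mu$ be the marginal laws of two weak
solutions up to a time $t_1$, both starting from $\ga$. The drifts
$v=b(\cdot,\mu)$ and $\ti v=b(\cdot,\ti\mu)$ belong to some $\V_M$, and
$\mu=\rho^{v,\ga}$, $\ti\mu=\rho^{\ti v,\ga}$. The number
$H=\sup_{t\le t_1}t^{\eta/2}\e^{-\la t}\|\mu_t-\ti\mu_t\|_{\dd,k*}$ is finite.
For large $\la$, \eqref{CON} with $A=K_TH$ gives $H\le H/2$. Hence $v=\ti v$,
and both processes solve the same equation \eqref{LIN}. This proves uniqueness
in law and pathwise uniqueness.

(c) \emph{Maximality and moments.} Let $\tau$ be the supremum of the times up to
which a solution exists. By (b), these solutions define one solution on
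$[0,\tau)$, with marginals $\mu_t$. Suppose that $\tau<\infty$ and that
$\|\mu_{t_j}\|_{\dd,k*}$ is bounded along some sequence $t_j\uparrow\tau$. For
$s\le1$, the drifts $b_{t_j+s}$ satisfy {\bf(A)} with $\kk=0$ and a common
constant. Step (a) with $(\vv,p)=(\dd,k)$ then extends the solution beyond
$t_j$ by a time independent of $j$, which is impossible. So the solution is
maximal. By (b), every maximal solution has life time $\tau$. Together with
\eqref{BALL}, this proves (2). The moment bound in (1) follows from
\begin{equation}\label{MOM}
\sup_{s\le t}|X_s|\le|X_0|+K_tk_t(\ga)\int_0^ts^{-\ell}\,\d s+\sup_{s\le t}|W_s|.
\end{equation}

(d) \emph{Global existence.} Let $\vv=0$, $p=\infty$ and $\eta<1$, so that
$N=1$. Take $T=n$ and $t_1<\tau\wedge n$, and let
$H=\sup_{t\le t_1}t^{\eta/2}\e^{-\la t}\|\mu_t\|_{\dd,k*}<\infty$. Lemma
\ref{L0} gives $\|\nabla^iS_tf\|_\infty\le Ct^{-(i+\eta)/2}$ when
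$\|f\|_{\ti W^{-\dd,k}}\le1$. As $\mu_s$ has mass one, \eqref{MILD} and
{\bf(A)} imply
\[
\|\mu_t\|_{\dd,k*}\le Ct^{-\ff\eta2}
+CH\int_0^t(t-s)^{-\ff{1+\eta}2}s^{-\ff\eta2}\e^{\la s}\,\d s.
\]
By \eqref{INT}, $H\le C+CH\la^{-(1-\eta)/2}$. Thus $H\le2C$ for some $\la$
independent of $\ga$ and $t_1$. Since $n$ is arbitrary, (c) gives
$\tau=\infty$. To reach the constant $2B$, use \eqref{BALL} for $t\le t_0=c$
and enlarge $\la$ for $t\in[c,n]$. Finally, $k_t(\ga)$ is bounded uniformly in
$\ga$, so by \eqref{MOM} we may take $C_\ga$ independent of $\ga$.
\end{proof}

\section{Proof of regularity estimates}

The first lemma accounts for the exponent $\xi$.

\begin{lem}\label{LQ}
Let $\sigma\le d$ and let $(q,\xi)$ be admissible. For $\ga\in\PP_{\vv,p*}$ and
$h\ge0$,
\[
\Lambda_t(h\ga)\le C\|\ga\|_{\vv,p*}^{a_q}\|h\|_{L^q(\ga)}\,t^{-\ff{\xi-\dd}2}.
\]
\end{lem}

\begin{proof}
Write $a=a_q$. It suffices to bound $\ga(hS_tf)$ for bounded $f\ge0$ with
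$\|f\|_{\ti L^k}\le1$. We have $\|S_tf\|_\infty\le Ct^{-d/(2k)}$. This settles
the case $a=0$, and also the case $k=\infty$, where $a\sigma=0$. Otherwise let
$r=1\vee ak$. Then $1\le k/r\le1/a$ and $m_0:=d/r-\sigma\ge0$. Put
$m=m_0+(\xi-\xi(q))/a$.

Lemma \ref{L0} gives $\|S_t\|_{\ti L^r\to\ti W^{-\vv,p}}\le Ct^{-m/2}$. Indeed,
if $m=0$ then $q$ is not critical, so either $\vv=0$ and $r=p$, or
$1<r<p<\infty$. Since $\|f^{k/r}\|_{\ti L^r}\le1$, Jensen's inequality yields
\[
\ga\big((S_tf)^{1/a}\big)\le\|S_tf\|_\infty^{\ff1a-\ff kr}\,\ga\big(S_t(f^{k/r})\big)
\le C\|\ga\|_{\vv,p*}\,t^{-\ff12(\ff d{ak}-\ff dr+m)}.
\]
The last exponent equals $-(\xi-\dd)/(2a)$, and H\"older's inequality finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Fix $t$, and assume $\W_q:=\W_q(\ga,\ti\ga)<\infty$. Let $\mu_s=P_s^*\ga$,
$\ti\mu_s=P_s^*\ti\ga$, $v=b(\cdot,\mu)$ and $\ti v=b(\cdot,\ti\mu)$. On
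$(0,t]$, both drifts lie in $\V_M$ with $M=C(k_t(\ga)+k_t(\ti\ga))$. We insert
the intermediate flow $\hat\mu=\rho^{v,\ti\ga}$.

For a $\W_q$-optimal coupling, the measure $\nu$ of Proposition \ref{P}(2)
equals $h\ga+\ti h\ti\ga$. Here $h$ and $\ti h$ are the conditional means of
$|x-y|$ given $x$ and given $y$, so their $L^q$-norms are at most $\W_q$. By
\eqref{D3} and Lemma \ref{LQ},
\[
\|\mu_s-\hat\mu_s\|_{\dd,k*}\le L_tN^{a_q}\W_q\,s^{-\ff{1+\xi}2},\qquad s\le t.
\]
Let $H=\sup_{s\le t}s^{(1+\xi)/2}\e^{-\la s}\|\mu_s-\ti\mu_s\|_{\dd,k*}$, which
is finite because $\xi\ge\eta$. By {\bf(A)},
\begin{equation}\label{DV}
|v_s-\ti v_s|\le K_TH\e^{\la s}s^{-\ell},\qquad \ell:=\ff{1+\xi}2-\kk<1.
\end{equation}
We estimate $\hat\mu-\ti\mu$ by \eqref{D2}, and $\Lambda_s(\ti\ga)$ by Lemma
\ref{LQ} with the pair $(\bar q,\bar\xi)$ and $h=1$. With
$\omega=(1+2\kk-\bar\xi)/2$ and $\omega'=\omega\wedge\ff{1-\dd}2$, this gives
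\begin{align*}
H&\le L_tN^{a_q}\W_q
+HL_tN^{a_{\bar q}}\sup_{s\le t}s^\omega(1+\la s)^{-\ff{1-\dd}2}\\
&\le L_tN^{a_q}\W_q+HL_tN^{a_{\bar q}}t^\omega(\la t)^{-\omega'}.
\end{align*}
Choose $\la t=(2L_tN^{a_{\bar q}}t^\omega)^{1/\omega'}$, so that
$H\le2L_tN^{a_q}\W_q$. We have $\vartheta\ge\theta\vee(a_{\bar q}/\omega)$, and
$N\le k_t(\ga)+k_t(\ti\ga)$ is bounded below. Hence both $L_t$ and $\la t$ are
at most $C\exp[Ct(k_t(\ga)^\vartheta+k_t(\ti\ga)^\vartheta)]$. Therefore
\begin{equation}\label{HB}
H\e^{\la t}\le N^{a_q}K^{(\vartheta)}_{t,\beta}\W_q
\end{equation}
for a suitable $\beta$, which proves \eqref{ES1}.
\end{proof}

For the entropy we use the inequality
$\Ent(\mu|\nu)\le\int(\mu-\nu)^2/\nu$. The numerator is controlled by
Proposition \ref{P}, and the denominator by the next lemma.

\begin{lem}\label{LG}
For $v\in\V_M$, $\ga\in\PP$ and $|h|\le\sqrt t$,
\[
\int_{\R^d}\ff{(Q_t\ga)(z+h)^2}{\rho_t^{v,\ga}(z)}\,\d z\le L_t.
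\]
\end{lem}

\begin{proof}
Let $X$ solve \eqref{LIN} with $\Law_{X_0}=\ga$, and put
\[
R=\e^{-\int_0^tv_s(X_s)\cdot\d W_s-\ff12\int_0^t|v_s(X_s)|^2\d s},\qquad
Z=\ff{G_t(X_t-X_0+h)}{g_t(X_t-X_0)}.
\]
Under $R\,\mathbb P$, the process $X-X_0$ is a Brownian motion independent of
$X_0$. So for $f\ge0$,
\[
\int f(z)(Q_t\ga)(z+h)\,\d z=\E[RZf(X_t)]
\le\big(\E[R^2Z^2]\big)^{\ff12}\rho_t^{v,\ga}(f^2)^{\ff12}.
\]
By duality, the integral in the lemma is at most
$\E[R^2Z^2]\le(\E R^3)^{1/2}(\E[RZ^4])^{1/2}$. Now
$\E R^3\le\exp(3\int_0^tM^2s^{-2\alpha}\d s)\le L_t$. Moreover
\[
\E[RZ^4]=\int G_1(u+h/\sqrt t)^4g_1(u)^{-3}\,\d u\le C,
\]
because $4\cdot\ff45>3$. This is the reason for the factor $5/4$ in $Q_t$.
\end{proof}

\begin{lem}\label{LH}
For $v\in\V_M$ and $\ga,\ti\ga\in\PP$,
\[
\Ent(\rho_t^{v,\ga}|\rho_t^{v,\ti\ga})\le L_tt^{-1}\W_2(\ga,\ti\ga)^2.
\]
\end{lem}

\begin{proof}
Entropy is jointly convex, so we may take $\ga=\dd_x$ and $\ti\ga=\dd_y$. If
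$|x-y|\le\sqrt t$, then by \eqref{D3} and Lemma \ref{LG} the entropy is at most
\[
L_t\ff{|x-y|^2}t\int\ff{(G_t(z-x)+G_t(z-y))^2}{\rho_t^{v,\dd_y}(z)}\,\d z
\le L_t\ff{|x-y|^2}t.
\]
If $|x-y|>\sqrt t$, let $X$ solve \eqref{LIN} from $x$, and put
$Y_s=X_s+(1-s/t)(y-x)$. Then $Y_0=y$, $Y_t=X_t$ and
\[
\d Y_s=v_s(Y_s)\,\d s+\d W_s+u_s\,\d s,\qquad
u_s=v_s(X_s)-v_s(Y_s)+\ff{x-y}t.
\]
Under the Girsanov measure $\mathbb Q$ which removes $u$, the variable $X_t$
has law $\rho_t^{v,\dd_y}$. So the entropy is at most
\[
\Ent(\mathbb P|\mathbb Q)=\ff12\E\int_0^t|u_s|^2\,\d s
\le CM^2t^{\ff2\theta}+\ff{|x-y|^2}t\le L_t\ff{|x-y|^2}t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2) and of \eqref{ES3}]
Keep the notation from the proof of (1). Apply Young's inequality
$\mu_t(\log F)\le\Ent(\mu_t|\hat\mu_t)+\log\hat\mu_t(F)$ to
$F=\hat\mu_t/\ti\mu_t$. Since $\log x\le x-1$,
\begin{equation}\label{TRI}
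\Ent(\mu_t|\ti\mu_t)=\Ent(\mu_t|\hat\mu_t)+\mu_t(\log F)
\le2\Ent(\mu_t|\hat\mu_t)+\int\ff{(\hat\mu_t-\ti\mu_t)^2}{\ti\mu_t}.
\end{equation}
By \eqref{DV}, \eqref{D1} and Lemma \ref{LG}, the last integral is at most
$L_t(H\e^{\la t})^2t^{2\kk-\xi}$. After enlarging $\beta$, \eqref{HB} bounds
this by the second term of \eqref{ES2}.

The flows $\mu$ and $\hat\mu$ have the same drift $v\in\V_{Ck_t(\ga)}$. Let
$t_0=t\wedge k_t(\ga)^{-\theta}$. Entropy decreases under a Markov kernel, so
Lemma \ref{LH} with $M=Ck_t(\ga)$ gives
\[
\Ent(\mu_t|\hat\mu_t)\le\Ent(\mu_{t_0}|\hat\mu_{t_0})
\le Ct_0^{-1}\W_2(\ga,\ti\ga)^2.
\]
This proves \eqref{ES2}.

If $\vv=0$, $p=\infty$ and $\eta<1$, take
$(q,\xi)=(\bar q,\bar\xi)=(1,\eta)$. By Theorem \ref{T1}(3), $k_t(\ga)$ is
bounded uniformly in $\ga$. Also $\W_1\le\W_2$ and $t^{2\kk-\eta}\le C/t$.
So \eqref{ES3} follows from \eqref{ES1} and \eqref{ES2}.
\end{proof}

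\section{Counterexamples}

This section is not needed for the proofs above. We use Lemma \ref{L1}(2) with
$\alpha=0$ and $\nu=0$. It does not involve $\dd$, and it shows that for
bounded $v$ the only $L^1$-bounded solution of \eqref{MILD} is $\rho^{v,\ga}$.

\begin{exa}[No local solution when $\dd\ge1$]\label{X1}
Let $\dd\ge1$, and let $d,k,\kk,\vv,p$ be arbitrary. There is a drift
$b_t(x,\mu)=v_t(x)$ satisfying {\bf(A)} for which \eqref{E0}, started from
$\ga=g_1\in\PP_{\vv,p*}$, has no solution up to any positive time.
\end{exa}

\begin{proof}
Since $\PP_{\dd,k*}\subset\PP_{1,\infty*}$, it suffices to find $v$ with
$|v_t|\le Ct^\kk$ and $\|\rho_{1/n}^{v,\ga}\|_{1,\infty*}=\infty$ for all $n$.
Let $I=[0,2\pi]^d$. For $u$ in the Banach space of bounded Borel functions on
$(0,1]\times I$, put $F_s^u=s^\kk u_s1_Ie_1$. For fixed $t\le1$ and bounded $f$,
the functional $u\mapsto(\D_tF^u)(f)$ has norm
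\begin{equation}\label{NORM}
\int_0^t(t-r)^\kk\|\partial_1S_rf\|_{L^1(I)}\,\d r.
\end{equation}
Take $f=J^1\varphi$, where $\varphi$ is the classical bounded Riesz product
\[
\varphi(x)={\rm Im}\prod_{j=1}^m\big(1+{\rm i}\,m^{-1/2}\cos(3^jx_1)\big).
\]
Then $\|f\|_{\ti W^{-1,\infty}}=\|\varphi\|_\infty\le\sqrt\e$. The Fourier
coefficient of $\varphi$ at frequency $3^j$ is $1/(2\sqrt m)$. So
$\|\partial_1S_rf\|_{L^1(I)}\ge c\,9^j/\sqrt m$ for
$r\in[9^{-j},2\cdot9^{-j}]$ and $j\le m$. These intervals are disjoint, so
\eqref{NORM} tends to infinity with $m$.

By the Banach--Steinhaus theorem, $\{u:\|\D_tF^u\|_{1,\infty*}=\infty\}$ is a
dense $G_\dd$ set. Choose a small $u$ which belongs to this set for every
$t=1/n$, and let $\rho_t=g_{1+t}+\D_tF^u$. Since $|\D_tF^u|\le C\|u\|_\infty$,
we have $\rho\ge c>0$ on $(0,1]\times I$. Put $v=F^u/\rho$ there and $v=0$
elsewhere. Then $\rho$ solves \eqref{MILD}, so $\rho=\rho^{v,\ga}$. As
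$\|g_{1+t}\|_{1,\infty*}<\infty$, this $v$ is as required.
\end{proof}

\begin{exa}[Blow-up when $\dd+d/k\ge1$]\label{X2}
Let $\dd<1$, $\vv=0$, $p=\infty$ and $1\le\eta<1+2\kk$. The drift
$b_t(x,\mu)=-t^\kk\|\mu\|_{\dd,k*}1_{\{x\ne0\}}x/|x|$ satisfies {\bf(A)}, and
$\tau(\dd_0)<\infty$.
\end{exa}

\begin{proof}
We claim that $r\|\mu\|_{\dd,k*}\ge c>0$ whenever $r:=\mu(|\cdot|)>0$. This is
clear for $r\ge1$. For $r<1$, let $f=1_{B(0,2r)}$ and $s=Ar^2$, with the constant
$A$ so large that $S_sf\le1/4$. Since $\mu(f)\ge1/2$,
\[
\tfrac14\le\mu(f-S_sf)\le C\|\mu\|_{\dd,k*}s^{\dd/2}\|f\|_{\ti L^k}
\le C\|\mu\|_{\dd,k*}r^\eta\le C\|\mu\|_{\dd,k*}r.
\]
The second inequality is trivial for $\dd=0$. For $\dd>0$ it follows by
integrating $\|\Delta S_u\|_{\ti L^k\to\ti W^{-\dd,k}}\le Cu^{\dd/2-1}$, which
is Lemma \ref{L0} applied twice. This proves the claim.

We now use the second moment argument familiar from the Keller--Segel equation.
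For $t<\tau(\dd_0)$, It\^o's formula and the claim give
$0\le\E|X_t|^2\le td-2c\int_0^ts^\kk\,\d s$. Since $\kk>0$, this bounds $t$.
\end{proof}

In the last two examples $d=1$, $\kk=0$ and $k=p=q=2$, and all hypotheses of
\cite[Theorem 2.3]{HRW} hold. Fix $0\ne\varphi\in C_c^\infty(-1,1)$. We use two
standard facts.
\begin{itemize}
\item We have
$\|w\|_{H^s}\le\|w\|_{s,2*}\le\sum_{j\in\mathbb Z}\|J^sw\|_{L^2(j,j+1)}$. The
sum is finite for compactly supported $w\in H^s$, since the kernel of $J^s$
decays exponentially away from the origin.
\item If $F\in C_c^\infty$, and the probability densities $\rho$ and $\rho+F'$
are at least $A$ on the support of $F$, then
$\W_2(\rho,\rho+F')^2\le\|F\|_{L^2}^2/A$. This is the Benamou--Brenier bound
\cite{BB} along the straight segment between them.
\end{itemize}

\begin{exa}[A critical $q$]\label{X3}
Let $\dd=\vv=1/2$ and $b=0$. Then \eqref{ES1} fails for $\xi=\xi(2)=1/2$,
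whatever $\vartheta$ is.
\end{exa}

\begin{proof}
Let $\ga\in H^{1/2}$ be a compactly supported density with
$A_r:=\inf_{|x|\le r}\ga(x)\to\infty$ as $r\to0$. For instance, $\ga$ may be a
multiple of $\log\log(1/|x|)$ near $0$ and smooth elsewhere. Put
$F=\epsilon\varphi(\cdot/r)$ and $\ti\ga=\ga+F'$. For $\epsilon=\epsilon(r)$
small enough, $N$, $k_t(\ga)$ and $k_t(\ti\ga)$ stay bounded as $r\to0$, and
$\W_2\le C\epsilon\sqrt{r/A_r}$. At $t=r^2$, scaling gives
\[
\|S_t(\ga-\ti\ga)\|_{1/2,2*}\ge c\epsilon/r\ge c\sqrt{A_r}\;t^{-3/4}\W_2.\qedhere
\]
\end{proof}

\begin{exa}[The exponent $\vartheta$]\label{X4}
Let $\dd=3/4$ and $\vv=1/4$, so that $\theta=4$. For some drift satisfying
{\bf(A)}, \eqref{ES1} fails with $\vartheta=\theta$.
\end{exa}

\begin{proof}
For large $j$, let $r=2^{-j}$, $y=x-3j$ and $T_j=r^3$. For $t\le T_j$, put
\[
\ti\mu_t^j(x)=g_{r^2+t}(y),\qquad
F_t^j(x)=\epsilon_j\e^{t/r^4}\varphi(y/r)\cos(y/r^2),\qquad
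\mu_t^j=\ti\mu_t^j+\partial_xF_t^j.
\]
The numbers $\epsilon_j>0$ are taken as small as needed. Then $\mu_t^j$ is a
probability density, at least $c/r$ on the support of $F_t^j$. It solves
\eqref{MILD} with the drift
$v^j=(\ff12\partial_x^2F^j-\partial_tF^j)/\mu^j$. Moreover
\[
|v_t^j|\le C\epsilon_j\e^{t/r^4}r^{-3},\qquad
D_t^j:=\|\mu_t^j-\ti\mu_t^j\|_{\dd,2*}\ge c\epsilon_j\e^{t/r^4}r^{-3},
\]
where the second bound uses
$\|F'\|_{H^{3/4}}\ge\|F'\|_{L^2}^{7/4}\|F\|_{L^2}^{-3/4}$. The $v^j$ are
uniformly bounded and have disjoint supports in space. Hence
\[
b_t(x,\nu)=\sum_j1_{\{t\le T_j\}}v_t^j(x)
\Big(1-\ff{\|\nu-\mu_t^j\|_{\dd,2*}}{D_t^j}\Big)^+
\]
satisfies {\bf(A)}. Flows with different indices $j$ are uniformly separated in
total variation, while the $D_t^j$ are as small as we wish. So
$b_t(\cdot,\mu_t^j)=v_t^j$ and $b_t(\cdot,\ti\mu_t^j)=0$. Thus $\mu^j$ and
$\ti\mu^j$ are the marginal laws of solutions of \eqref{E0} up to $T_j$.

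By Lemma \ref{L0}, both have $k_{T_j}\le Cr^{-3/4}$, so
$K^{(4)}_{T_j,\beta}$ is bounded in $j$. Also
$\W_2(\mu_0^j,\ti\mu_0^j)\le C\epsilon_jr$. At $t=T_j$, the right side of
\eqref{ES1} is therefore at most $C\epsilon_j$ times a fixed power of $1/r$.
The left side is at least $c\epsilon_j\e^{1/r}$, a contradiction for large $j$.
\end{proof}

\end{document}
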